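\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\bX{\mathbf{X}}
\def\mb{\mathbb}
\def\K{\mathcal{K}}
\def\diag{\mathrm{diag}}

\title{Sparse Bayesian learning beyond the basis pursuit threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse Bayesian learning replaces a sparsity prior by a Gaussian tangent minorant and fits the minorant by an EM algorithm. Simulations have long indicated that it needs fewer measurements than basis pursuit, especially when the coefficients have unequal sizes. We prove this for the unmodified algorithm with noiseless Gaussian measurements. The bounds involve an explicit quantity $\Lambda\le s$ that counts coefficients of comparable size in an $s$-sparse vector of length $p$. First, $s+O\{\Lambda\log(ep/\Lambda)\}$ measurements suffice for exact recovery at a linear rate. The algorithm therefore comes arbitrarily close to the limit of one measurement per non-zero coefficient when the coefficients follow a truncated Jeffreys law whose range is large but independent of the dimension. Next, if $\Lambda\le\lambda s$, then $\{2+o(1)\}\lambda s\log(p/s)$ measurements suffice as $s$ and $p/s$ grow. This matches basis pursuit for equal magnitudes and improves on it for every other distribution of magnitudes. The proofs treat the algorithm as a dynamical system and use the Hadamard product form of its Jacobian.
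\end{abstract}

\section{Introduction}

Sparse Bayesian learning (SBL) is a widely used empirical Bayes method for underdetermined linear models. It gives each coefficient a Gaussian prior with its own variance and estimates the variances from the marginal likelihood. It was introduced for kernel regression by \citet{tipping}, adapted to sparse recovery by \citet{wr04}, and is the basis of Bayesian compressive sensing \citep{jxc}. Its popularity rests largely on simulations in which it recovers vectors that basis pursuit, that is $\ell_1$ minimization, misses.

Two lines of theory address this behavior. The first studies the objective function, which is not convex. \citet{wr04} showed that in the noiseless case its global optimum gives the sparsest solution, and that other local optima can occur. \citet{wr05} proved that, for a fixed design, these disappear when the non-zero coefficients decay fast enough. They showed that their condition holds with probability tending to one under a truncated Jeffreys law as its range tends to infinity with the dimensions fixed. They also argued that equal magnitudes are the worst case for SBL, and found empirically that even then it outperforms basis pursuit. Recently, \citet{xs} gave a large-system description of selected stationary points for noisy Gaussian designs.

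The second line studies algorithms. \citet{balaji} derive the common updates from a single majorizer and obtain convergence to stationary points. A different implementation, by reweighted $\ell_1$ minimization, has basis pursuit as its first step and inherits its guarantees \citep{wrn}. None of these results says how many measurements the EM algorithm needs to reach the true vector. In particular, it has remained open whether the algorithm improves on the phase transition of basis pursuit \citep{dt,almt}, and whether the advantage found by \citet{wr05} survives in high dimensions with coefficients of bounded range.

This article answers both questions. We define a quantity $\Lambda\in[1,s]$ from the magnitudes of the $s$ non-zero coefficients and prove recovery from $n$ Gaussian measurements in dimension $p\ge 2n$ under either of the conditions
\[
n\ge s+C\Lambda\log(ep/\Lambda),\qquad n\ge(2+\varepsilon)\lambda s\log(p/s)\quad(\Lambda\le\lambda s).
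\]
The second condition applies when $s$ and $p/s$ are large. In the first, the coefficient of $s$ is one, so $s+O(\log p)$ measurements suffice for geometrically decaying coefficients. The second should be compared with the $\{2+o(1)\}s\log(p/s)$ measurements that basis pursuit needs whatever the magnitudes. For uniformly distributed coefficients, SBL needs about half as many or fewer.

Other procedures are known to profit from the distribution of the coefficients. Examples are orthogonal matching pursuit \citep{dw,fr} and two-step reweighted $\ell_1$ minimization \citep{kxah}. Message passing attains one measurement per non-zero coefficient, using a spatially coupled design and knowledge of the coefficient distribution \citep{djm}. The results here concern independent Gaussian entries and an algorithm that is given neither $s$ nor that distribution.

Our starting point is the analysis by \citet{gbp} of the tangent transform algorithm of \citet{jj} for logistic regression. They view the EM updates as a dynamical system in the squared variational parameters, write its Jacobian as a Hadamard product, and normalize that product by a self-consistency identity to prove local stability. The SBL update has the same form, but its limit lies on the boundary of the parameter space and we must follow the whole path. We show that the corresponding normalized Hadamard product is a stochastic matrix at every point, and that it keeps the variances of the inactive coefficients nearly equal for all time. This reduces the algorithm to weakly coupled scalar recursions, which we analyze with sharp constants.

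\section{Tangent transformation of a sparse prior}\label{sec:tt}

We observe $y=\bX\beta^*$, where $\bX$ is an $n\times p$ matrix with independent $\mathrm N(0,1)$ entries and $n\le p/2$. The fixed vector $\beta^*$ has $s\ge1$ non-zero entries. We label the coordinates so that $|\beta_1^*|\ge\dots\ge|\beta_s^*|>0$, and write $[m]=\{1,\dots,m\}$, $S=[s]$ and $\K=\ker\bX$. Unmarked norms are Euclidean or operator norms. The letter $C$, and the constants in $O(\cdot)$, are absolute and may change from line to line.

\subsection{Convex minorant construction and the EM sequence}

The function $-\log|x|$ is convex in $x^2$, and its tangents give
\[
-\log|x|=\max_{\xi>0}\{-x^2/(2\xi^2)-\log\xi+1/2\}.
\]
The improper prior $\prod_j|\beta_j|^{-1}$ is thus minorized by a multiple of the $\mathrm N_p(0,\Gamma)$ density, $\Gamma=\diag(\xi_1^2,\dots,\xi_p^2)$. This view of SBL is due to \citet{wpr}. Under the minorant, the law of $\beta$ given $\bX\beta=y$ is Gaussian with mean and covariance
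\[
\mu(\xi)=\Gamma\bX^\T(\bX\Gamma\bX^\T)^{-1}y,\qquad
\Sigma(\xi)=\Gamma-\Gamma\bX^\T(\bX\Gamma\bX^\T)^{-1}\bX\Gamma .
\]
The EM algorithm for maximizing the marginal likelihood over $\xi$ is \citep{wr04}
\begin{equation}\label{eq:em}
(\xi^{t+1})^2=\diag\{\Sigma(\xi^t)+\mu(\xi^t)\mu^\T(\xi^t)\},\qquad \xi^0=(\xi_0,\dots,\xi_0)^\T .
\end{equation}
Its estimate of $\beta^*$ is $\mu^t=\mu(\xi^t)$. We use the following leave-one-out form of \eqref{eq:em}, in which $r_j$ and $r_jz_j$ are the sparsity and quality factors of \citet{ft}.

\begin{lemma}\label{lem:loo}
Let $\alpha_j=\xi_j^{-2}$ and $r_j=\min\{\sum_{l\ne j}\alpha_lg_l^2: g\in\K,\ g_j=1\}$. There are numbers $z_j$ such that $\Sigma_{jj}=1/(\alpha_j+r_j)$ and $\mu_j=r_jz_j/(\alpha_j+r_j)$. The update \eqref{eq:em} replaces $\alpha_j$ by
\begin{equation}\label{eq:upd}
\alpha_j^+=\frac{(\alpha_j+r_j)^2}{\alpha_j+r_j+r_j^2z_j^2}.
\end{equation}
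With $h=\mu-\beta^*$, $\nu_j=z_j-\beta_j^*$ and $e_j=\alpha_j\beta_j^*/(\alpha_j+r_j)$,
\begin{equation}\label{eq:h}
r_j\nu_j=(\alpha_j+r_j)h_j+\alpha_j\beta_j^*,\qquad |h_j|\le|\nu_j|+|e_j| .
\end{equation}
\end{lemma}

\begin{proof}
The conditional density on $\beta^*+\K$ is proportional to $\exp(-\sum_l\alpha_l\beta_l^2/2)$. Integrating a Gaussian over an affine subspace amounts to minimizing its exponent there. For given $\beta_j$, the minimum of $\sum_{l\ne j}\alpha_l\beta_l^2$ is a quadratic $r_j(\beta_j-z_j)^2+\text{const}$. This gives $\Sigma_{jj}$ and $\mu_j$, and the other formulas follow by substitution.
\end{proof}

We call $e_j$ the bias and $\nu_j$ the interference at coordinate $j$, and put $E=\sum_je_j^2$.

\section{Statistical optimality of the variational estimate}\label{sec:stat}

The number of measurements is governed by
\[
\Lambda=\Lambda(\beta^*)=\sup_{\rho>0}\sum_{j\in S}f(\rho\beta_j^{*2}),\qquad
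f(u)=\begin{cases}u/2,&u\le2,\\ \{2+\log(u/2)\}/u,&u>2.\end{cases}
\]
The function $f$ increases to $f(2)=1$ and then decreases to zero. Hence $1\le\Lambda\le s$, and $\Lambda=s$ exactly when the non-zero magnitudes are equal. Since $f\ge1/2$ on $[1,2]$,
\begin{equation}\label{eq:band}
\#\{j:b\le\beta_j^{*2}\le2b\}\le2\Lambda,\qquad
\sum_{j\in S}\min\{\rho\beta_j^{*2},(\rho\beta_j^{*2})^{-1/2}\}\le C\Lambda\qquad(b,\rho>0).
\end{equation}
The second bound follows from the first by summing over dyadic bands. Conversely, $\Lambda$ is at most a constant times the largest number of coefficients in one band.

\subsection{Bounds on the number of measurements}

\begin{theorem}\label{thm:A}
There are absolute constants $C_0,c_0>0$ with the following property. If
\[
s+C_0\Lambda\log(ep/\Lambda)\le n\le p/2,
\]
then with probability at least $1-e^{-c_0(n-s)}$, for all $\xi_0\ge\|\beta^*\|_\infty$ and all $t\ge0$,
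\begin{equation}\label{eq:rate}
\|\mu^t-\beta^*\|_\infty\le C_0\,p\,\xi_0\exp\Big\{-\frac{(n-s)t}{6p}\Big\}.
\end{equation}
\end{theorem}

The proof is in \S\ref{app:A}.

\begin{remark}
If $|\beta^*_{j+1}|\le|\beta^*_j|/2$ for all $j<s$, then $\Lambda\le C$ and $n=s+O(\log p)$ suffices. With $n\le s$, any $s$ columns of $\bX$ reproduce $y$, so sparsity does not identify $\beta^*$. The choice $\xi_0=\|y\|$ is admissible except with probability exponentially small in $n$, because $\|y\|^2/\|\beta^*\|^2\sim\chi^2_n$.
\end{remark}

Next we determine an explicit constant for sparse vectors whose magnitudes need not be widely spread.

\begin{theorem}\label{thm:B}
For $\varepsilon,\lambda\in(0,1]$ there are $C_1,c_1>0$, depending only on $\varepsilon$ and $\lambda$, with the following property. If $C_1\le s\le p/C_1$, $\Lambda\le\lambda s$ and
\[
(2+\varepsilon)\lambda s\log(p/s)\le n\le p/2,
\]
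then with probability at least $1-e^{-c_1n}$, \eqref{eq:rate} holds for all $\xi_0\ge\|\beta^*\|_\infty$ and all $t\ge0$.
\end{theorem}

The proof is in \S\ref{app:B}. To compare with basis pursuit, let $p\to\infty$ with $s/p\to\pi_s>0$ and $n/p\to\pi_n<1/2$, and define
\[
\psi(\pi)=\min_{\tau\ge0}\big\{\pi(1+\tau^2)+(1-\pi)\,\mb E(|Z|-\tau)_+^2\big\},\qquad Z\sim\mathrm N(0,1).
\]
Whatever the magnitudes, the probability that basis pursuit recovers $\beta^*$ tends to one if $\pi_n>\psi(\pi_s)$ and to zero if $\pi_n<\psi(\pi_s)$. Moreover $\psi(\pi)>\pi$ on $(0,1)$, and $\psi(\pi)=\{2+o(1)\}\pi\log(1/\pi)$ as $\pi\to0$ \citep{dt,almt}.

\begin{corollary}\label{cor}
In this limit, let the non-zero coefficients be drawn independently of each other and of $\bX$ from a law $G$ with no atom at zero. Take $\xi_0\ge\|\beta^*\|_\infty$ and put $\lambda(G)=\sup_{\rho>0}\mb E_Gf(\rho\beta^2)$. The probability that $\mu^t\to\beta^*$ tends to one in each of the following cases.

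(a) $\pi_n>\pi_s$, and $|\beta|$ has density proportional to $1/x$ on $[1/R,1]$ with $R\ge R_0(\pi_s,\pi_n)$.

(b) $\pi_n\ge(1+\varepsilon)\lambda(G)\psi(\pi_s)$ for some $\varepsilon>0$, and $\pi_s\le\pi_0(\varepsilon,G)$.

\noindent Moreover $\lambda(G)\le1$, with equality only if $|\beta|$ is constant under $G$.
\end{corollary}

\begin{proof}
The level sets of $f$ are intervals, so $\Lambda/s\to\lambda(G)$ in probability by the Glivenko--Cantelli theorem. In case (a),
\[
\lambda(G)\le\frac1{2\log R}\int_0^\infty f(u)\frac{du}{u}=\frac5{4\log R},
\]
and Theorem \ref{thm:A} applies when $R$ is large. Case (b) follows from Theorem \ref{thm:B}, with $\lambda=\min\{1,(1+\varepsilon/4)\lambda(G)\}$, and the expansion of $\psi$. Finally, $\mb E_Gf(\rho\beta^2)$ is continuous in $\rho$ and vanishes at $0$ and $\infty$. Its supremum is therefore attained, and $f(u)<1$ for $u\ne2$.
\end{proof}

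For uniform coefficients, $\lambda(G)=\max_{0<\tau\le1}\{7\tau/3-\tau^2(2-\log\tau)\}\approx0.498$. For Gaussian coefficients, numerical quadrature gives $\lambda(G)\approx0.43$.

\begin{remark}
Like the threshold $\psi$, both theorems concern a fixed vector and a random design. They are sufficient conditions: we do not prove that SBL fails below them. We also do not treat noise, or the comparison with basis pursuit for a general $G$ when $\pi_s$ is not small.
\end{remark}

\section{Stability and convergence of the EM sequence}\label{sec:stab}

\subsection{Preliminaries}

By \eqref{eq:upd}, $0\le\alpha_j+r_j-\alpha_j^+\le r_j^2z_j^2$. We separate the gain $r_j$ from the loss by defining
\[
A_j^t=\xi_0^{-2}+\sum_{\tau<t}r_j^\tau,\qquad D_j^t=A_j^t-\alpha_j^t,\qquad a_t=\min_jA_j^t .
\]
Then
\begin{equation}\label{eq:D}
0\le D_j^t\le\sum_{\tau<t}(r_j^\tau z_j^\tau)^2,\qquad \min_jr_j^t\le a_{t+1}-a_t\le\max_jr_j^t .
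\end{equation}
We must keep the $A_j^t$ nearly equal over an unbounded time. The minimizer defining $r_j$ is the $j$th column of $\Sigma$ divided by $\Sigma_{jj}$. Hence the Jacobian of the gains has zero diagonal and entries
\begin{equation}\label{eq:jac}
\frac{\partial\log r_j}{\partial\log\alpha_l}=\frac{(\Sigma\circ\Sigma)_{jl}\,\alpha_l}{r_j\Sigma_{jj}^2}\qquad(l\ne j),
\end{equation}
where $\circ$ is the Hadamard product. The identity $\Sigma\,\diag(\alpha)\Sigma=\Sigma$ shows that its rows sum to one. This takes the place of the normalization at the fixed point in \citet{gbp}. Instead of a spectral radius we bound the overlap between rows, which is the contraction coefficient of \citet{dob}. For $y=0$, \eqref{eq:em} is the iteration of \citet{tyler} applied to the rows of a basis of $\K$, and \citet{fm} use a related expansion property to analyze that iteration.

\subsection{Stability of the balanced profile}

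Let $0\le m\le s<n$, and let $U\subset[p]$ have $|U|\le n-s$. In our application $[m]$ contains coefficients that have long been found, and $U$ contains those that need individual attention. The remaining indices form the bulk $B=\{m+1,\dots,p\}\setminus U$.

For $w\in\mb R^U$, let $Lw$ be the shortest vector in the affine space $\{g_B:g\in\K,\ g_U=w\}$, which is almost surely non-empty. The map $L$ is linear. Define $M^0=L^\T L$, and define the symmetric matrix $M$ by
\begin{equation}\label{eq:M}
w^\T Mw=\min\Big\{\sum_{l\notin U}\alpha_lg_l^2:g\in\K,\ g_U=w\Big\}.
\end{equation}
Put
\[
\theta_m=\frac{n-m}{p-n}\le1,\qquad H_{jl}=\frac{L_{lj}^2}{M^0_{jj}}\quad(j\in U,\ l\in B).
\]
The stochastic matrix $H$ is the analogue of \eqref{eq:jac} for the diagonal of $M$, at weights that are equal on $B$ and zero on $[m]\setminus U$. Given $\delta,c\in(0,1)$, we set throughout
\[
\eta=\delta^{3/2},\qquad\zeta=c\delta^2 .
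\]

\begin{definition}
The pair $(m,U)$ is \emph{regular} if

(R1) $\|M^0-\theta_mI\|\le\delta\theta_m$, and $|M^0_{jj}-\theta_m|\le\delta^2\theta_m$ for all $j\in U$;

(R2) $\sum_l\min(H_{jl},H_{j'l})\ge1/27$ for all $j,j'\in U$;

(R3) $\|(Lw)_F\|^2\le\zeta\|Lw\|^2$ for all $w$ and all $F\subset B$ with $|F|\le\zeta^2p$.
\end{definition}

\begin{lemma}\label{lem:prob}
For every sufficiently small $\zeta$ there is $\kappa=\kappa(\zeta)>0$ such that the following holds for each fixed pair $(m,U)$.

(a) If $|U|\le\kappa p$, then (R2) and (R3) hold except with probability $\kappa^{-1}e^{-\kappa p}$.

(b) If $|U|\le\kappa(n-s)$, then $\|M^0-\theta_mI\|\le\zeta\theta_m$ except with probability $\kappa^{-1}e^{-\kappa(n-s)}$.
\end{lemma}

The next lemma is deterministic. It says that if the bulk is balanced to within a factor $1+\eta$, then so are the new gains.

\begin{lemma}\label{lem:stab}
Let $\delta$ be below an absolute constant, let $(m,U)$ be regular, and let $a>0$, $\varphi\ge0$. Suppose that

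(H1) $ca\le\alpha_l\le A_l$ and $a\le A_l\le(1+\eta)a$ for all $l\in B$, and $A_l-\alpha_l\le\zeta a$ for all but at most $\zeta^2p$ of them;

(H2) for all $g\in\K$,
\[
\sum_{l\in[m]\setminus U}\alpha_lg_l^2\le\delta^2a\|g_B\|^2,\qquad
\Big(\sum_{l\notin U}\alpha_l\beta_l^*g_l\Big)^2\le\varphi\,a\|g_B\|^2 .
\]
Put $\rho=\theta_ma$ and $R=\diag(r_j)_{j\in U}$. Then for $j,j'\in U$,
\begin{equation}\label{eq:r}
\|M-aM^0\|\le C\eta\rho,\qquad|r_j-\rho|\le C\eta\rho,\qquad r_j\le(1+\eta)r_{j'} .
\end{equation}
Moreover there is a vector $q$ with $\|q\|^2\le2\varphi\rho/c$ such that
\begin{equation}\label{eq:nu}
R\nu_U=q-(M-R)h_U,\qquad\|\nu_U\|^2\le C\delta^2E+C\varphi/(c\rho).
\end{equation}
\end{lemma}

Both lemmas are proved in \S\ref{app:geo}.

\subsection{The path of a single coefficient}

We first explain informally where $f$ comes from. Suppose that $r_j=\rho=\theta a$ with $\theta$ small, that there is no interference, and put $u=\rho\beta_j^{*2}$. While $\alpha_j\gg\rho$, it changes by about $\rho(1-u)$ per step, so $\alpha_j\approx a(1-u/2)$ and $\rho e_j^2\approx u$. The coefficient is found at $u=2$, and afterwards $\rho e_j^2\approx1/u$. Summing over time gives $\sum\rho^2e_j^2\approx af(u)$, and hence $\sum\rho^2E\lesssim a\Lambda$. All but a small multiple of $s$ of the null coordinates have $z_j^2\lesssim2E\log(p/s)/n$. By \eqref{eq:D} they keep $D_j<a$, and so stay inactive, when $n>2\Lambda\log(p/s)$.

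The following two lemmas make the first part of this argument rigorous under arbitrary interference. They concern one coordinate, so we drop its index and write $\beta\ne0$ for its true value. Let $K_0=16\cdot22^2$.

\begin{lemma}\label{lem:crude}
Let $0<\rho\le a$, $\rho/2\le r\le2\rho$, $0<\alpha\le2a$ and $0<\rho^+\le\rho(1+2\rho/a)$. Let $\alpha^+$ be given by \eqref{eq:upd} with $z=\beta+\nu$. Put $u=\rho\beta^2$, $e=\alpha\beta/(\alpha+r)$, $V=\rho(\alpha\beta^2-K_0)_+$ and $V^+=\rho^+(\alpha^+\beta^2-K_0)_+$. Then
\begin{align}
\rho^2e^2&\le V+C\rho\min(u,1/u),\label{eq:c1}\\
V^+-V+\rho^2e^2&\le C\rho\min(u,1/u)+44\rho^2\nu^2\,\mathbf 1\{u>352,\ |\nu|>|\beta|/2\}.\label{eq:c2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:sharp}
For each $\varepsilon\in(0,1)$ there are $\varepsilon_1,K_\varepsilon>0$ with the following property. Let $0<\theta\le\varepsilon_1$, $\rho_\tau=\theta a_\tau$, $u_\tau=\rho_\tau\beta^2$ and $0<\alpha_0=a_0\le\beta^{-2}$. Suppose that for $\tau<t$ both $r_\tau$ and $a_{\tau+1}-a_\tau$ are within $\varepsilon_1\rho_\tau$ of $\rho_\tau$, that $\alpha_\tau\le2a_\tau$, and that $\alpha_{\tau+1}$ is given by \eqref{eq:upd} with $z=\beta+\nu_\tau$. Then
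\[
\sum_{\tau<t}\rho_\tau^2e_\tau^2\le a_t\big\{f(u_t)+\varepsilon\min(u_t,u_t^{-1/2})\big\}+K_\varepsilon\sum_{\tau<t}\rho_\tau^2\nu_\tau^2 .
\]
\end{lemma}

The proofs are in \S\ref{app:scalar}.

\appendix

\section{Proofs of the results in Section \ref{sec:stat}}

We use the following bound \citep[Theorem II.13]{ds}. For an $N\times N'$ standard Gaussian matrix $\mathbf G$ and $x>0$, each of the inequalities
\begin{equation}\label{eq:gauss}
\|\mathbf G\|\le\sqrt N+\sqrt{N'}+x,\qquad\min_{\|w\|=1}\|\mathbf Gw\|\ge\sqrt N-\sqrt{N'}-x
\end{equation}
fails with probability at most $e^{-x^2/2}$.

\subsection{Proof of Theorem \ref{thm:A}}\label{app:A}

Take $c=1/2$ and let $\delta$ be a small absolute constant. Let $k=\lceil8C_3\Lambda\rceil$, where the absolute constant $C_3\ge1$ is fixed in \eqref{eq:N} below. The constant $C_0$ is chosen last. Put $P=p/\Lambda$. The hypothesis gives $P\ge2C_0$, so $P$ is as large as we wish, and $\theta_m\ge(n-s)/p\ge1/P$ for all $m\le s$.

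\medskip\noindent\emph{The good event.}
Consider all pairs $(m,U)$ with $U=\{m+1,\dots,m'\}\cup J$, where $m\le m'\le s$, $m'-m\le25\Lambda\log P$ and $|J|\le4k$. The size of $U$, and the logarithm of the number of pairs, are $O(\Lambda\log P)$. For large $C_0$, Lemma \ref{lem:prob} and a union bound show that all these pairs are regular with probability at least $1-e^{-c_0(n-s)}$. We work on this event.

At time $t$, call $j$ \emph{large} if $a_t\beta_j^{*2}>P^6$, \emph{small} if $a_t\beta_j^{*2}\le1/P$, and \emph{intermediate} otherwise. Null coordinates are small. The large indices form a set $[m_t]$, and $m_t$ is non-decreasing. By \eqref{eq:band}, the intermediate indices form an interval $W_t$, starting at $m_t+1$, of length at most $25\Lambda\log P$. Put
\[
\rho_t=\theta_{m_t}a_t,\qquad V_t=\rho_t\sum_{j\in S}(\alpha_j^t\beta_j^{*2}-K_0)_+,\qquad N_j^t=\sum_{\tau<t}(r_j^\tau\nu_j^\tau)^2 .
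\]

\medskip\noindent\emph{The induction hypothesis.}
We show that for every $t$,
\begin{equation}\label{eq:ind}
\max_jA_j^t\le(1+\eta)a_t,\qquad V_t+\frac12\sum_{\tau<t}\rho_\tau^2E_\tau\le C_2\Lambda a_t,
\end{equation}
and that for every $\tau<t$, every $j$ and every $J$ with $|J|\le k$,
\begin{equation}\label{eq:ind2}
\rho_\tau/2\le r_j^\tau\le2\rho_\tau,\qquad\|\nu_J^\tau\|^2\le C\delta^2(E_\tau+\Lambda/\rho_\tau).
\end{equation}
The constants here do not depend on $\delta$, $C_3$ or $C_0$. The claim holds at $t=0$, since $\alpha_j^0\beta_j^{*2}\le1$ gives $V_0=0$. Assume it at time $t$, and drop the index $t$.

By \eqref{eq:D} and \eqref{eq:ind2}, $\sum_{\tau<t}\rho_\tau\le2a$. Hence \eqref{eq:ind} and \eqref{eq:ind2} give
\begin{equation}\label{eq:N}
\sum_{j\in J}N_j\le C_3\delta^2\Lambda a\qquad(|J|\le k).
\end{equation}
Thus fewer than $k$ indices have $N_j>\delta^2a/8=\zeta a/4$. Also $V/\rho\le C_2\Lambda P$, so fewer than $k$ indices have $\alpha_j\beta_j^{*2}>P^2$. Let $T$ be the union of these two sets. For any $J$ with $|J|\le k$, put $U=W\cup T\cup J$.

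\medskip\noindent\emph{Verification of (H1).}
An index $l\in B$ is small and lies outside $T$. We have $r_l^\tau\le2a$ and $\sum_{\tau<t}r_l^\tau\le2a$. By \eqref{eq:D},
\[
D_l\le2N_l+2\beta_l^{*2}\sum_{\tau<t}(r_l^\tau)^2\le\zeta a/2+8a/P\le\zeta a .
\]
In particular $\alpha_l\ge a/2$, and (H1) holds.

\medskip\noindent\emph{Verification of (H2).}
Split $[m]\setminus U$ into the bands
\[
I_i=\{l\notin U:2^iP^6<a\beta_l^{*2}\le2^{i+1}P^6\},\qquad i\ge0 .
\]
Each has at most $2\Lambda\le k$ elements. The pair $(m,U\cup I_i)$ is regular and has the same bulk $B$. So (R1) gives $\|g_{I_i}\|^2\le2P\|g_B\|^2$ for every $g\in\K$. On $I_i$ we have $\alpha_l\beta_l^{*2}\le P^2$, and therefore $\alpha_l\le2^{-i}P^{-4}a$ and $\alpha_l^2\beta_l^{*2}\le2^{-i}P^{-2}a$. Summing over the bands,
\[
\sum_{l\in[m]\setminus U}\alpha_lg_l^2\le4P^{-3}a\|g_B\|^2,\qquad
\sum_{l\in[m]\setminus U}|\alpha_l\beta_l^*g_l|\le C(\Lambda a/P)^{1/2}\|g_B\| .
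\]
On the bulk, $\alpha_l\le2a$, and \eqref{eq:band} gives $\sum_{l\in B}a\beta_l^{*2}\le4\Lambda/P$. By the Cauchy--Schwarz inequality, $\sum_{l\in B}|\alpha_l\beta_l^*g_l|$ is also at most $C(\Lambda a/P)^{1/2}\|g_B\|$. Hence (H2) holds with $\varphi=C\Lambda/P\le\delta^2\Lambda$.

\medskip\noindent\emph{The inductive step.}
Lemma \ref{lem:stab} now gives
\begin{equation}\label{eq:nuU}
\|\nu_U\|^2\le C\delta^2(E+\Lambda/\rho).
\end{equation}
Since $J$ is arbitrary, \eqref{eq:ind2} holds at time $t$, and $r_j\le(1+\eta)r_{j'}$ for all $j,j'$. Adding the last inequality to $A_j\le(1+\eta)A_{j'}$ proves the first part of \eqref{eq:ind} at time $t+1$.

Since $\theta_{m_t}$ is non-increasing, $\rho_{t+1}\le\rho(1+2\rho/a)$, and Lemma \ref{lem:crude} applies to every $j\in S$. By \eqref{eq:c1} and \eqref{eq:band}, $\rho E\le C_2\Lambda P+C\Lambda$. An index for which the indicator in \eqref{eq:c2} equals one is intermediate or large. If it is large, then $\rho\nu_j^2>P^5/4$. Fewer than $k$ indices can satisfy this, since otherwise \eqref{eq:nuU} would give $kP^5/4\le C(C_2\Lambda P+\Lambda)$. Take $J$ to be the set of these large indices. Summing \eqref{eq:c2} over $S$ and using \eqref{eq:band} and \eqref{eq:nuU},
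\[
V_{t+1}-V+\rho^2E\le C\Lambda\rho+C\delta^2(\rho^2E+\Lambda\rho)\le\tfrac12C_2\Lambda\rho+\tfrac12\rho^2E
\]
for small $\delta$ and a suitable absolute $C_2$. As $\rho\le2(a_{t+1}-a)$, the induction is complete.

\medskip\noindent\emph{The rate.}
We have $a_{t+1}\le3a_t$, so \eqref{eq:ind} gives $E_t\le C\Lambda a_t/\rho_t^2\le Cp^2/a_t$. By \eqref{eq:h} and \eqref{eq:ind2}, $\|h^t\|_\infty^2\le Cp^2/a_t$. Finally $a_{t+1}\ge a_t\{1+(n-s)/(2p)\}$, so $a_t\ge\xi_0^{-2}\exp\{(n-s)t/(3p)\}$. This proves \eqref{eq:rate}. \qed

\subsection{Proof of Theorem \ref{thm:B}}\label{app:B}

Write $\ell=\log(p/s)$. If $n\ge2s+2C_0s\log(ep/s)$, Theorem \ref{thm:A} applies, because $\Lambda\le s$. We may therefore assume $2\lambda s\ell\le n\le Cs\ell$.

Let $c=\varepsilon/8$, and let $\varepsilon'$ be a small absolute multiple of $\varepsilon$. Take $\varepsilon_1$ and $K_{\varepsilon'}$ from Lemma \ref{lem:sharp} applied with $\varepsilon'$. Then choose $\delta$ small in terms of these constants, and finally choose $C_1$ large. Below, $o(1)$ denotes a quantity tending to zero as $C_1\to\infty$ with the other constants fixed. Thus $s/n$, $n/p$ and $(\log p)/n$ are $o(1)$. Put
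\[
k=\lceil\delta^2n/(400\ell)\rceil,\qquad\delta_*^2=2k\ell/n\in[\delta^2/200,\ \delta^2/100].
\]
The ratio $k/s$ stays between two positive constants, so $\log(ep/k)=\{1+o(1)\}\ell$. We use only $m=0$, and write $\theta=\theta_0$ and $\rho_t=\theta a_t$.

\medskip\noindent\emph{The good event.}
Consider all $U\supset S$ with $|U\setminus S|\le2k$. There are at most $\exp[\{2+o(1)\}k\ell]$ of them. Each statement in this paragraph fails with probability exponentially small in $n$.

By \eqref{eq:gauss} with $x^2=6k\ell$, we have $\|\bX_U^\T\bX_U/n-I\|\le\delta/2$ for all these $U$. By chi-squared tail bounds, all diagonal entries of $\bX^\T\bX/n$ are within $\delta^2/2$ of one. By \eqref{eq:gauss} with $x^2=n$, we have $\|\bX\bX^\T/p-I\|=o(1)$. Since $M^0=\bX_U^\T(\bX\bX^\T-\bX_U\bX_U^\T)^{-1}\bX_U$, it follows that
\[
\|M^0/\theta-\bX_U^\T\bX_U/n\|=o(1).
\]
This gives (R1). Lemma \ref{lem:prob}(a) and a union bound give (R2) and (R3).

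For a set $J$ of $k$ null indices, $\bX_J^\T\bX_S$ has the conditional law of $\mathbf G(\bX_S^\T\bX_S)^{1/2}$ given $\bX_S$, where $\mathbf G$ is a $k\times s$ standard Gaussian matrix. Apply \eqref{eq:gauss} to $\mathbf G$ with $x^2=2k\log(ep/k)+2\varepsilon'k\ell$, and take a union bound over $J$. Since $\sqrt k+\sqrt s=o(x)$ and $\|\bX_S\|^2\le(1+\delta)n$, we obtain
\begin{equation}\label{eq:cross}
\|M^0_{JS}\|\le(1+C\varepsilon')\,\delta_*\theta\qquad\text{for all such $U$ and all }J\subset U\setminus S,\ |J|=k .
\end{equation}

\medskip\noindent\emph{The induction hypothesis.}
Let $T_t=\{j\notin S:D_j^t>(1-c)a_t\}$. We show that for all $t$,
\begin{equation}\label{eq:indB}
\max_jA_j^t\le(1+\eta)a_t,\qquad|T_t|<k,\qquad\sum_{j\notin S}D_j^t\le\zeta^3pa_t .
\end{equation}
This is clear for $t=0$. Suppose that it holds at all times $\tau\le t$. At such a time take $U=S\cup T_\tau\cup J$, where $J$ is any set of at most $k$ null indices. Then (H1) holds, its last clause by Markov's inequality, and (H2) holds with $\varphi=0$. Lemma \ref{lem:stab} shows that all the $r_j^\tau$ are within $C\eta\rho_\tau$ of $\rho_\tau$ and within a factor $1+\eta$ of each other. This gives the first part of \eqref{eq:indB} at time $t+1$. The lemma and \eqref{eq:h} also give
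\begin{equation}\label{eq:hB}
\|\nu_U^\tau\|\le C\delta\sqrt{E_\tau},\qquad\|h_S^\tau\|\le(1+C\delta)\sqrt{E_\tau},\qquad\|h^\tau_{U\setminus S}\|\le C\delta\sqrt{E_\tau}.
\end{equation}

\medskip\noindent\emph{The accumulated bias.}
Lemma \ref{lem:sharp} applies to each $j\in S$. Summing over $S$ and using \eqref{eq:band} and \eqref{eq:hB},
\[
\sum_{\tau\le t}\rho_\tau^2E_\tau\le(1+C\varepsilon')\Lambda a_{t+1}+CK_{\varepsilon'}\delta^2\sum_{\tau\le t}\rho_\tau^2E_\tau .
\]
We take $\delta$ so small that $CK_{\varepsilon'}\delta^2\le\varepsilon'$. Then
\begin{equation}\label{eq:budget}
\sum_{\tau\le t}\rho_\tau^2E_\tau\le(1+C\varepsilon')\lambda s\,a_{t+1}.
\end{equation}

\medskip\noindent\emph{The null coordinates.}
Let $J$ consist of $k$ null indices, on which $z_j=\nu_j$. At any time $\tau\le t$, the identity in \eqref{eq:nu} holds with $q=0$, and $\|M-R\|\le C\delta\rho$. With \eqref{eq:r}, \eqref{eq:cross} and \eqref{eq:hB},
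\[
\|(R\nu_U)_J\|\le\|M_{JS}\|\,\|h_S\|+C\delta\rho\|h_{U\setminus S}\|
\le\{(1+C\varepsilon')\delta_*+C\delta^{3/2}\}\rho\sqrt E .
\]
Since $\delta_*\ge\delta/15$, the term $C\delta^{3/2}$ is at most $\varepsilon'\delta_*$ for small $\delta$. Now \eqref{eq:D} and \eqref{eq:budget} give
\[
\frac1k\sum_{j\in J}D_j^{t+1}\le(1+C\varepsilon')\frac{2\lambda s\ell}{n}\,a_{t+1}\le\frac{1+C\varepsilon'}{1+\varepsilon/2}\,a_{t+1}\le(1-c)a_{t+1}.
\]
As $J$ is arbitrary, $|T_{t+1}|<k$.

For the last part of \eqref{eq:indB}, take $U=S\cup T_\tau$ at time $\tau\le t$. Because $\beta^*$ vanishes outside $U$, the vector $h$ attains the minimum in \eqref{eq:M} for $w=h_U$. Hence $\sum_{l\in B}\alpha_lh_l^2=h_U^\T Mh_U\le C\rho E$. For $l\in B$ we have $r_l\nu_l=(\alpha_l+r_l)h_l$ and $(\alpha_l+r_l)^2\le16a\alpha_l/c$. Adding the contribution of $T_\tau$ from \eqref{eq:hB},
\[
\sum_{l\notin S}r_l^2\nu_l^2\le C\rho^2E/(c\theta).
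\]
By \eqref{eq:D} and \eqref{eq:budget}, $\sum_{l\notin S}D_l^{t+1}\le Cs\,a_{t+1}/(c\theta)=o(1)\,pa_{t+1}$. This completes the induction.

Finally, \eqref{eq:hB} and \eqref{eq:budget} give $\|h^t\|_\infty^2\le CE_t\le Cs/(\theta^2a_t)\le Cp^2/a_t$. The bound \eqref{eq:rate} follows as in \S\ref{app:A}, after enlarging the absolute constant $C_0$ if necessary. \qed

\section{Proofs of the results in Section \ref{sec:stab}}

\subsection{Proofs of Lemmas \ref{lem:prob} and \ref{lem:stab}}\label{app:geo}

\begin{proof}[Proof of Lemma \ref{lem:prob}]
Let the columns of $O$ be an orthonormal basis of the orthogonal complement of the columns of $\bX$ indexed by $[m]\setminus U$. Put $Y=O^\T\bX$. Then $Y_U$ and $Y_B$ are independent standard Gaussian matrices with $n'$ rows, where
\[
n-m\le n'\le n-m+|U|,\qquad|B|-n'=p-n-|U| .
\]
A pair $(g_U,g_B)$ extends to an element of $\K$ if and only if $Y_Ug_U+Y_Bg_B=0$. Thus $L=-Y_B^\T(Y_BY_B^\T)^{-1}Y_U$.

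\emph{Part (b).} For a fixed unit vector $w$, the variable $w^\T M^0w=(Y_Uw)^\T(Y_BY_B^\T)^{-1}Y_Uw$ is a ratio of independent $\chi^2_{n'}$ and $\chi^2_{|B|-n'+1}$ variables \citep[Theorem 3.2.12]{muir}. Both degrees of freedom are at least $(n-s)/2$, and their ratio is $\theta_m\{1+O(\kappa)\}$. Chi-squared tail bounds give $|w^\T M^0w-\theta_m|\le\zeta\theta_m/2$, except with probability $4e^{-\zeta^2(n-s)/C}$. A union bound over a $1/4$-net of the sphere, of size at most $9^{|U|}$, proves (b).

\emph{Part (a).} The law of $L$ is invariant under rotations of $\mb R^B$, and $|B|\ge p/3$. So $(H_{jl})_{l\in B}$ has the law of $(Z_l^2/\|Z\|^2)_{l\in B}$ for a standard Gaussian vector $Z$. We have $\mb P(Z_l^2\ge1.2/9)>0.7$. Except with probability $2e^{-p/C}$, therefore, $\|Z\|^2\le1.2|B|$ and $Z_l^2\ge1.2/9$ for at least two thirds of the indices. If this happens for rows $j$ and $j'$, both rows are at least $1/(9|B|)$ on a common third of $B$. A union bound over $j$ gives (R2).

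By the same invariance, the range of $L$ has the law of the range of a $|B|\times|U|$ standard Gaussian matrix $\mathbf G$. Let $|U|\le\zeta^2p$, and apply \eqref{eq:gauss} with $x^2=\zeta p/64$ to $\mathbf G$ and to its rows in $F$. For small $\zeta$ we get
\[
\|\mathbf G_F\|^2\le\zeta p/16,\qquad\min_{\|w\|=1}\|\mathbf Gw\|^2\ge p/4 .
\]
It suffices to consider the at most $(e/\zeta^2)^{\zeta^2p}$ sets $F$ of maximal size. For small $\zeta$ this number is below $e^{\zeta p/256}$, and (R3) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
We bound $M$ between an arithmetic and a harmonic mean, as in the Dirichlet and Thomson principles for electrical networks. Fix $w\ne0$ and put
\[
\omega_l=\frac{(Lw)_l^2}{\|Lw\|^2},\qquad v_l=\frac{A_l}{a}-1\in[0,\eta],\qquad\bar v=\sum_{l\in B}\omega_lv_l .
\]
Testing \eqref{eq:M} with a vector $g$ for which $g_B=Lw$, and using (H2), gives $w^\T Mw\le a\|Lw\|^2(1+\bar v+\delta^2)$.

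For the lower bound, every $g$ allowed in \eqref{eq:M} satisfies $\langle g_B,Lw\rangle=\|Lw\|^2$, since $Lw$ is the shortest vector of an affine space containing $g_B$. By the Cauchy--Schwarz inequality,
\[
w^\T Mw\ge\|Lw\|^2\Big/\sum_{l\in B}\omega_l/\alpha_l .
\]
Let $F$ be the exceptional set in (H1). Outside $F$ we have $a/\alpha_l\le1/(1+v_l-\zeta)\le1-v_l+C\delta^2$. By (R3), $F$ contributes at most $\zeta/c=\delta^2$ to $\sum_l\omega_la/\alpha_l$. This sum is therefore at most $1-\bar v+C\delta^2$. Combining the two bounds,
\begin{equation}\label{eq:mean}
w^\T Mw=a\,w^\T M^0w\,\{1+\bar v+O(\delta^2)\}.
\end{equation}
This proves the first part of \eqref{eq:r}, and (R1) then gives $\|M-\rho I\|\le C\delta\rho$.

For $j\in U$,
\[
r_j=\min_{w_j=1}\Big\{w^\T Mw+\sum_{l\in U\setminus\{j\}}\alpha_lw_l^2\Big\}.
\]
This is at most $M_{jj}$. It is at least $\min_{w_j=1}w^\T Mw$, which by the Schur complement formula is at least $M_{jj}-C\delta^2\rho$. Taking $w$ to be the $j$th unit vector in \eqref{eq:mean}, and using (R1),
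\[
r_j=\rho\{1+(Hv)_j+O(\delta^2)\}.
\]
Since $H$ is stochastic, (R2) gives $(Hv)_j-(Hv)_{j'}\le26\eta/27$. As $\delta^2=\delta^{1/2}\eta$, the remaining parts of \eqref{eq:r} follow for small $\delta$.

Let $g(w)$ be the minimizer in \eqref{eq:M}. It is linear in $w$, and $\sum_{l\notin U}\alpha_lg_l(w)g_l'=0$ whenever $g'\in\K$ and $g'_U=0$. Taking $g'=h-g(h_U)$ gives $\sum_{l\notin U}\alpha_lg_l(w)h_l=w^\T Mh_U$. Since $\mu$ minimizes $\sum_l\alpha_l\beta_l^2$ over $\beta^*+\K$, we also have $\sum_l\alpha_l(\beta_l^*+h_l)g_l(w)=0$. Hence, for $j\in U$,
\[
\alpha_j(\beta_j^*+h_j)+(Mh_U)_j=q_j,\qquad\text{where}\quad q^\T w=-\sum_{l\notin U}\alpha_l\beta_l^*g_l(w).
\]
With \eqref{eq:h}, this is the identity in \eqref{eq:nu}. By (H2) and (H1),
\[
(q^\T w)^2\le\varphi a\|g_B(w)\|^2\le\varphi\,w^\T Mw/c\le2\varphi\rho\|w\|^2/c .
\]
Finally, $\|M-R\|\le C\delta\rho$ and $\|h_U\|\le\|\nu_U\|+\sqrt E$. So $\|\nu_U\|\le C\|q\|/\rho+C\delta(\|\nu_U\|+\sqrt E)$, and rearranging completes the proof.
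\end{proof}

\subsection{Proofs of Lemmas \ref{lem:crude} and \ref{lem:sharp}}\label{app:scalar}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
Put $x=\alpha/\rho$, $x^+=\alpha^+/\rho$ and $w=(\alpha+r)/\rho\in[x+1/2,\,x+2]$. Then $\alpha\beta^2=ux$ and
\[
\rho e^2=ux^2/w^2\le u\min(1,\ x/2,\ 4x^2).
\]
If $ux\ge2K_0$, this is at most $ux-K_0=V/\rho$. Otherwise it is at most $\min(u,16K_0^2/u)$. This proves \eqref{eq:c1}.

Since $\alpha^+\le\alpha+r\le4a$, we have
\begin{equation}\label{eq:Vplus}
V^+/\rho\le(ux^+-K_0)_++8u .
\end{equation}
As $x^+\le x+2$, the left side of \eqref{eq:c2} is always at most $11\rho u$. This proves \eqref{eq:c2} if $u\le352$, and also if $|\nu|>|\beta|/2$.

In the remaining case $r^2z^2/\rho\ge u/16>22$, and $x^+\le w^2/(w+u/16)$. If $V^+=0$, then \eqref{eq:c2} follows from \eqref{eq:c1}. If $V^+>0$, then $K_0<ux^+\le16w^2$, so $w>22$ and
\[
x^+\le w-\frac{w\,(u/16)}{w+u/16}\le w-11\le x-9 .
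\]
Now \eqref{eq:Vplus} gives $V^+\le V-\rho u\le V-\rho^2e^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sharp}]
Put $b=1/(\theta\beta^2)$, so that $a_\tau=bu_\tau$. We have $u_0\le\theta$, $u_{\tau+1}\le(1+2\theta)u_\tau$ and $\rho_\tau=\{1+O(\varepsilon_1)\}b(u_{\tau+1}-u_\tau)$. Thus sums of $\rho_\tau$, $\rho_\tau u_\tau$ and $\rho_\tau/u_\tau$ over consecutive times equal $b$ times the integrals of $1$, $u$ and $1/u$, up to a factor $1+O(\varepsilon_1)$. The bound to be proved is
\[
\sum_{\tau<t}\rho_\tau^2e_\tau^2\le b\{u_tf(u_t)+\varepsilon\min(u_t^2,u_t^{1/2})\}+K_\varepsilon\sum_{\tau<t}\rho_\tau^2\nu_\tau^2 .
\]
Fix $Q\ge4$, and let $t_1$ and $t_2$ be the first times at which $u_\tau$ exceeds $2$ and $Q$, or $\infty$ if there is none. We write $C_Q$ for constants depending only on $Q$.

\medskip\noindent\emph{Times before $t_1$.}
Since $\rho e^2\le u$, the sum over $\tau<\min(t,t_1)$ is at most $(1+C\varepsilon_1)\,b\min(u_t,2)^2/2$. This proves the lemma if $t\le t_1$. Assume $t>t_1$, and put
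\[
t'=\min(t,t_2),\qquad\mathcal R=\sqrt{\varepsilon_1}\,b+\varepsilon_1^{-1}\sum_{\tau<t}\rho_\tau^2\nu_\tau^2 .
\]
We compare \eqref{eq:upd} with the map obtained by setting $r=\rho$ and $z=\beta$. With $x=\alpha/\rho$, this map is
\begin{equation}\label{eq:Phi}
\Phi(\alpha)=\alpha-\rho\,\frac{(u-1)x-1}{x+1+u}=\alpha+\rho\Big(1-u+\frac{u^2}{x+1+u}\Big),
\end{equation}
and it is increasing in $\alpha$. The right side of \eqref{eq:upd} has derivative in $[0,1]$ with respect to $\alpha+r$, and in $[-1,0]$ with respect to $r^2z^2$. Also $z^2\ge(1-\varepsilon_1)\beta^2-\nu^2/\varepsilon_1$. Therefore
\[
\alpha_{\tau+1}\le\Phi_\tau(\alpha_\tau)+d_\tau,\qquad d_\tau=\varepsilon_1\rho_\tau(1+3u_\tau)+\rho_\tau^2\nu_\tau^2/\varepsilon_1,\qquad\sum_{\tau<t'}d_\tau\le C_Q\mathcal R .
\]

We claim that $\alpha_{t_1}\le C_Q\mathcal R$. Let $\tau_0$ be the last time $\tau\le t_1$ with $\alpha_\tau\le\sqrt\theta\,b$. It exists because $\alpha_0\le\theta b$. If $\tau_0=t_1$, the claim holds. Otherwise $\alpha_{\tau_0+1}\le C\sqrt\theta\,b$. For $\tau_0<\tau<t_1$ we have $x_\tau\ge1/(2\sqrt\theta)$, so $\Phi_\tau(\alpha_\tau)\le\alpha_\tau+\rho_\tau(1-u_\tau+8\sqrt\theta)$. Summing,
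\[
\alpha_{t_1}\le b\int_{u_{\tau_0+1}}^{u_{t_1}}(1-u)\,du+C_Q\mathcal R .
\]
The integral is not positive, because $u-u^2/2$ is non-negative on $[0,2]$ and negative beyond. This proves the claim.

\medskip\noindent\emph{Times from $t_1$ to $t'$.}
For $u>2$, the map $\Phi$ has the fixed point
\[
\bar\alpha=\rho/(u-1)=\theta b\,u/(u-1),
\]
which decreases with time and stays in $[\theta b,2\theta b]$. Put $\Delta=(\alpha-\bar\alpha)_+$. If $\Delta=0$, then $\Phi(\alpha)\le\bar\alpha$. If $\Delta>0$, then $\Phi(\alpha)\ge\bar\alpha$, and \eqref{eq:Phi} gives
\[
\alpha-\Phi(\alpha)\ge\frac{(u-1)\Delta}{\Delta/\rho+2+u}\ge\frac15\min(\Delta,\rho).
\]
In both cases $\Delta_{\tau+1}\le\Delta_\tau-\min(\Delta_\tau,\rho_\tau)/5+d_\tau+\bar\alpha_\tau-\bar\alpha_{\tau+1}$. Hence
\begin{equation}\label{eq:Delta}
\Delta_{t'}+\frac15\sum_{t_1\le\tau<t'}\min(\Delta_\tau,\rho_\tau)\le C_Q\mathcal R .
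\end{equation}
The function $x^2/(1+x)^2$ is increasing, $1$-Lipschitz and at most one. It equals $u^{-2}$ at $x=\bar\alpha/\rho$. So in this range of times,
\[
\rho^2e^2\le(1+C\varepsilon_1)\{\rho/u+Q\min(\Delta,\rho)\}.
\]
By \eqref{eq:Delta}, these times contribute at most $b\log(u_{t'}/2)+C_Q\mathcal R$.

\medskip\noindent\emph{Times from $t_2$ on.}
Suppose $t>t_2$. Since $\bar\alpha\beta^2\le2\le K_0$, the potential of Lemma \ref{lem:crude} satisfies $V_{t_2}\le u_{t_2}\Delta_{t_2}\le C_Q\mathcal R$. Summing \eqref{eq:c2}, these times contribute at most
\[
C_Q\mathcal R+Cb\log(u_t/Q)\le C_Q\mathcal R+Cb\,(u_t/Q)^{1/2}.
\]

Adding the three ranges, and using $2+\log(u_{t'}/2)\le u_tf(u_t)$ and $u_t>2$, the whole sum is at most
\[
b\,u_tf(u_t)+b\,u_t^{1/2}\big(CQ^{-1/2}+C_Q\sqrt{\varepsilon_1}\big)+C_Q\varepsilon_1^{-1}\sum_{\tau<t}\rho_\tau^2\nu_\tau^2 .
\]
Choosing $Q$ large and then $\varepsilon_1$ small completes the proof.
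\end{proof}

\end{document}
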